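\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathscr A}
\newcommand{\Tr}{\mathrm{Tr}}

\title{\bf A short proof of non-intersection for\\ transient branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider branching random walk on a transitive graph, with mean offspring at most the
reciprocal of the spectral radius. Hutchcroft (\emph{Probab.\ Theory Related Fields}, 2020)
proved that if the graph is unimodular then two independent such walks almost surely visit
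only finitely many common vertices. He deduced that, on survival, the trace is infinitely
ended and has no isolated ends, answering a question of Benjamini and M\"uller. We give a
short, elementary proof of both theorems, in which a maximal inequality for one walk is
applied to the Green potential of the other. The proof does not use unimodularity, so that
both theorems hold on every transitive graph.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected, locally finite graph, and let $\mu$ be a probability measure
on $\{0,1,2,\ldots\}$ with mean $\overline\mu$. A \textbf{branching random walk} with
offspring distribution $\mu$, or $\mu$-BRW, starts from one particle at a vertex of $G$.
Each particle independently has a $\mu$-distributed number of children, and each child is
placed one independent simple random walk step away from its parent. The edges used by these
steps form a subgraph of $G$, the \textbf{trace}. We call $\mu$ \textbf{non-trivial} if
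$\mu(1)<1$.

Write $P$ for the transition matrix of simple random walk, $p_n(x,y)$ for the entries of
$P^n$, and
\[
\|P\|=\lim_{n\to\infty}p_{2n}(x,x)^{1/2n}
\]
for the \textbf{spectral radius}. In the regime $1<\overline\mu\le\|P\|^{-1}$ the population
can survive forever, yet it almost surely leaves every finite set for good \cite{BP,BZ,GM}.
Benjamini and M\"uller \cite[Question 4.1]{BM} asked about the ends of the trace in this
regime when $G$ is a Cayley graph. A connected graph is \textbf{infinitely ended} if removing
finite sets of vertices can leave arbitrarily many infinite components. It has \textbf{no
isolated ends} if all infinite components obtained in this way are again infinitely ended.

Gilch and M\"uller \cite{GiM} showed that the trace is infinitely ended on planar hyperbolic
Cayley graphs. Candellero and Roberts \cite{CR} did so under the condition
$\sum_n (n+1)\overline\mu^{\,n}p_n(x,x)<\infty$, which makes the expected number of
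intersections of two independent walks finite. This condition can fail at
$\overline\mu=\|P\|^{-1}$, and that is the difficult case. Hutchcroft
\cite[Theorems 1.1 and 1.2]{H20} settled the question by proving the following two theorems
for all \emph{unimodular} transitive graphs, a class that contains the Cayley graphs. Our
purpose is to give a simpler proof, which also removes that hypothesis.

\begin{theorem}\label{thm:ends}
Suppose that $G$ is transitive and that $1<\overline\mu\le\|P\|^{-1}$. Almost surely, if a
$\mu$-BRW on $G$ survives forever then its trace is infinitely ended and has no isolated ends.
\end{theorem}

That the trace is infinitely ended at the threshold on \emph{every} transitive graph with
$\|P\|<1$ is a conjecture of Benjamini, recorded in \cite{CR}. As in \cite{CR,H20}, the
statement about ends follows from one about intersections.

\begin{theorem}\label{thm:main}
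Suppose that $G$ is transitive and that $\mu_1,\mu_2$ are non-trivial, with means at most
$\|P\|^{-1}$. Run a $\mu_1$-BRW and an independent $\mu_2$-BRW from arbitrary vertices $x$
and $y$. Then the number $N$ of particles of the first walk that occupy a vertex visited at
some time by the second is almost surely finite. In particular, almost surely only finitely
many vertices are visited by both walks.
\end{theorem}

\noindent\textbf{About the proof.}
The argument of \cite{H20}, which is the only earlier proof we know of, develops a theory of
local unimodularity and transports this property along tree-indexed walks. It then combines
the Magic Lemma of Benjamini and Schramm with a weak limit to show that the intersections
accumulate at no more than two ends of the family tree, and finally excludes one and two
ends. We use none of these steps. The only results we quote are two textbook facts about
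Galton--Watson trees, stated in Section~\ref{sec:background}.

Mark each particle of the first walk with a small probability $\eps$, and let $h$ be a
slightly discounted Green potential of the second walk. Since $h$ is superharmonic, a short
induction shows that its discounted maximum over the marked particles is of order at most
$\sqrt\eps$ times its value $Z$ at the starting point. But if the second walk hits the
position of a marked particle then it starts afresh there, and so contributes a copy of $Z$
to the potential at that position. Such a hit must therefore be unlikely, whereas it is
certain if $N=\infty$. To compare the two bounds we take moments of order $1/2$. The quantity
$\E\sqrt Z$ then cancels, so that its size never has to be estimated.

The ingredients have precedents. Superharmonic functions are a standard means of proving
transience for branching Markov chains \cite{MV,GM}, and generating function inductions like
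that of Lemma~\ref{lem:max} are used to study the transience of sets in \cite{H22}. The marks
are the ghost field of percolation theory \cite{AB}, and the passage from a weak-type bound to
a fractional moment is Kolmogorov's. Restarting a path at an intersection and summing the
Green function along its future is a classical device for ordinary random walks; see
\cite{Lawler} and, for transitive chains, the `good points' of \cite[Section 3]{PSSS}. The
first moment calculation \eqref{eq:mean} is the one used below the threshold in
\cite{CR,H20}. Our contribution is to combine these so that the potential is compared with a
copy of itself.

\begin{remark}
Hutchcroft also indicates extensions to random environments, and proves further results on
the hyperfiniteness and soficity of traces \cite[Sections 1 and 4]{H20}. We do not address
these.
\end{remark}

\section{Background on branching random walk}\label{sec:background}

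We describe a branching random walk by its Galton--Watson family tree $T$ together with the
positions $(X_u)_{u\in T}$ of the particles. Particles are labelled by finite words of
positive integers in the usual way. We write $|u|$ for the generation of $u$, and
$w\succeq u$ if $w$ is $u$ or a descendant of $u$. The \emph{first} particle with a given
property means the lexicographically least one in the earliest generation containing such a
particle. We use the \textbf{branching property}: given generations $0,\ldots,n$ and their
positions, the particles of generation $n$ start independent $\mu$-BRWs from their positions.
By induction, a walk started at $x$ has on average $\overline\mu^{\,n}p_n(x,z)$ particles of
generation $n$ at the vertex $z$.

Call a particle \textbf{immortal} if it has infinitely many descendants. We need the
following classical facts; see \cite[Sections I.5 and I.12]{AN} or \cite[Chapter 5]{LP}.
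\begin{enumerate}
\item[(GW1)] If $\mu$ is non-trivial and $\overline\mu\le1$, then $T$ is almost surely finite.
\item[(GW2)] If $1<\overline\mu<\infty$, then almost surely on the event that $T$ is infinite,
the number of immortal particles in generation $n$ tends to infinity with $n$.
\end{enumerate}

Finally, a transitive graph is regular, so that $P$ is symmetric. Hence
$p_n(x,y)^{2k}\le p_{2nk}(x,x)$, and taking $2k$-th roots and letting $k\to\infty$ gives
\begin{equation}\label{eq:heat}
p_n(x,y)\le\|P\|^n\qquad\text{for all $x,y\in V$ and $n\ge0$.}
\end{equation}

\section{Proofs of the main theorems}

\subsection{A maximal inequality}

Our one lemma resembles the maximal inequality for non-negative supermartingales. The point
is that, because of branching, the constant becomes small when the maximum is taken over a
sparse random set of particles.

\begin{lemma}\label{lem:max}
Let $(X_u)_{u\in T}$ be a $\mu$-BRW on $G$ started at $x$, where
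$m=\overline\mu\in(1,\infty)$. Mark each particle independently with probability
$\eps\in(0,1)$, and put $\lambda=m\sqrt{\eps/(m-1)}$. Suppose that $s\in(0,1)$ and
$h:V\to[0,\infty)$ satisfy $smPh\le h$, and let
\[
M=\sup\bigl\{s^{|u|}h(X_u): u\text{ is marked}\bigr\},
\]
with $\sup\emptyset=0$. Then $\P(M>t)\le\lambda h(x)/t$ for every $t>0$, and
$\E\sqrt M\le2\sqrt{\lambda h(x)}$.
\end{lemma}

\begin{proof}
For $a\in[0,1]$ let $\phi(a)=\sum_k\mu(k)\bigl(1-(1-a)^k\bigr)$, an increasing function of
$a$. For $k\ge1$,
\[
1-(1-a)^k=a\sum_{j=0}^{k-1}(1-a)^j\le a+(k-1)a(1-a)=ka-(k-1)a^2.
\]
The resulting inequality also holds for $k=0$, so that $\phi(a)\le ma-(m-1)a^2$.

Let $q_n(x,t)$ be the probability, for the walk started at $x$, that some marked particle $u$
with $|u|<n$ has $s^{|u|}h(X_u)>t$. We prove by induction on $n$ that
$q_n(x,t)\le\lambda h(x)/t$ for all $x$ and $t$. This is clear for $n=0$. For the inductive
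step put $b=\lambda h(x)/t$, which we may assume is less than $1$. Given the number of
children of the root, their subtrees independently contain a marked particle with $|u|<n+1$
and $s^{|u|}h(X_u)>t$, each with probability
\[
\sum_{z}P(x,z)\,q_n(z,t/s)\le\frac{\lambda s\,Ph(x)}{t}\le\frac bm .
\]
The root itself is such a particle with probability $\eps\one(h(x)>t)=\eps\one(b>\lambda)$.
Therefore
\[
q_{n+1}(x,t)\le\eps\one(b>\lambda)+\phi(b/m)
\le\eps\one(b>\lambda)+b-\frac{m-1}{m^2}\,b^2\le b,
\]
where the last step uses $\eps=(m-1)\lambda^2/m^2$. This completes the induction, and letting
$n\to\infty$ gives the first claim. The second follows from it:
\[
\E\sqrt M\le\int_0^\infty\min\Bigl\{1,\frac{\lambda h(x)}{t}\Bigr\}\frac{dt}{2\sqrt t}
=2\sqrt{\lambda h(x)}.\qedhere
\]
\end{proof}

\subsection{Non-intersection via the Green potential}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
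Denote the two walks by $(X_u)_{u\in T_1}$ and $(Y_w)_{w\in T_2}$, and their mean offspring
numbers by $m_1$ and $m_2$. By (GW1) we may assume that $m_1>1$. We may also assume that both
walks start at the same vertex $o$. Indeed, a $\mu_1$-BRW started at $y$ has a particle at $x$
with positive probability, and the first such particle starts a $\mu_1$-BRW from $x$. So if
$\P(N=\infty)>0$ for the starting points $(x,y)$, then the same is true for $(y,y)$.

Mark each particle of $T_1$ independently with probability $\eps\in(0,1)$, and put
$\lambda=m_1\sqrt{\eps/(m_1-1)}$. Let $\sA$ be the event that the second walk visits the
position of a marked particle. Conditioning on both walks gives
\begin{equation}\label{eq:ghost}
\P(\sA)=\E\bigl[1-(1-\eps)^N\bigr]\ge\P(N=\infty).
\end{equation}
Since $\lambda\to0$ as $\eps\to0$, it suffices to show that $\P(\sA)\le2\sqrt\lambda$.

Fix $s\in(0,1)$, and define the Green function $g$ and the random potential $h$ by
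\[
g(z,z')=\sum_{j\ge0}(sm_1)^jp_j(z,z'),\qquad
h(z)=\sum_{w\in T_2}s^{|w|}g(z,Y_w).
\]
By the symmetry of $P$ and \eqref{eq:heat},
\begin{equation}\label{eq:mean}
\E h(z)=\sum_{j,k\ge0}(sm_1)^j(sm_2)^k\sum_{z'}p_j(z,z')p_k(o,z')
\le\sum_{j,k\ge0}(sm_1)^j(sm_2)^k\|P\|^{j+k}\le\frac1{(1-s)^2}.
\end{equation}
Thus $h$ is almost surely finite everywhere. Put $Z=h(o)$. Since $Z\ge g(o,o)\ge1$, we have
$0<\E\sqrt Z<\infty$. Each function $g(\cdot,z')$ satisfies
$sm_1Pg(\cdot,z')\le g(\cdot,z')$, and hence $sm_1Ph\le h$. We may therefore apply
Lemma~\ref{lem:max} to the first walk, conditionally on the second. With $M$ as in the lemma,
this yields
\begin{equation}\label{eq:upper}
\E\sqrt M\le2\sqrt\lambda\;\E\sqrt Z.
\end{equation}

We now bound $M$ from below. On $\sA$, let $v$ be the first particle of $T_2$ that occupies
the position of a marked particle, let $u$ be the first marked particle with $X_u=Y_v$, and
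put
\[
Z'=\sum_{w\succeq v}s^{|w|-|v|}g(Y_v,Y_w).
\]
Keeping only the terms $w\succeq v$ in the definition of $h$ shows that
\[
M\ge s^{|u|}h(Y_v)\ge s^{|u|+|v|}Z'\qquad\text{on }\sA.
\]
Let $\mathcal F_n$ be the $\sigma$-algebra generated by the entire first walk, its marks, and
generations $0,\ldots,n$ of the second walk. The event $\sA\cap\{|v|=n\}$ belongs to
$\mathcal F_n$, and on this event $u$ and $v$ are determined by $\mathcal F_n$. Given
$\mathcal F_n$, the particle $v$ then starts a $\mu_2$-BRW from $Y_v$. As $G$ is transitive
and $g$ is invariant under automorphisms, the conditional law of $Z'$ is the unconditional law
of $Z$. Summing over $n$, we obtain
\begin{equation}\label{eq:lower}
\E\sqrt M\ge\E\bigl[\one_{\sA}\,s^{(|u|+|v|)/2}\bigr]\;\E\sqrt Z.
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} and cancelling $\E\sqrt Z$ gives
\[
\E\bigl[\one_{\sA}\,s^{(|u|+|v|)/2}\bigr]\le2\sqrt\lambda .
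\]
None of $\sA$, $u$, $v$ and $\lambda$ depends on $s$. Letting $s\uparrow1$, we conclude by
monotone convergence that $\P(\sA)\le2\sqrt\lambda$.
\end{proof}

\subsection{Ends of the trace}

To pass from intersections to ends we separate the families of the particles in a late
generation, as in \cite{CR,H20}. Doing so inside an arbitrary component also rules out isolated
ends, for which \cite{H20} appeals to unimodularity a second time.

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Let $\Tr$ be the trace of the walk $(X_u)_{u\in T}$, and let $R_u=\{X_w:w\succeq u\}$. Since
there are only countably many vertices and labels, the following hold simultaneously almost
surely.
\begin{enumerate}
\item[(a)] Each vertex $z$ is occupied by only finitely many particles. This follows from
Theorem~\ref{thm:main} with the second walk started at $z$. In particular, $R_u$ is infinite
exactly when $u$ is immortal.
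\item[(b)] $R_v\cap R_{v'}$ is finite whenever $v\ne v'$ belong to the same generation. This
follows from Theorem~\ref{thm:main} and the branching property.
\item[(c)] For each immortal $u$, the number of immortal descendants of $u$ in generation $n$
tends to infinity with $n$. This follows from (GW2).
\end{enumerate}
Let $K$ be a finite set of vertices and let $C$ be an infinite component of $\Tr\setminus K$.
We show that (a)--(c) force $C$ to be infinitely ended. This proves both assertions of the
theorem, since on survival $\Tr$ is connected and infinite and we may take $K=\emptyset$.

By (a) there is an $\ell$ such that no particle of generation $\ell$ or later lies in $K$. The
finitely many sets $R_u$ with $|u|=\ell$ cover all but finitely many vertices of $\Tr$, so we
can fix such a $u$ with $R_u\cap C$ infinite. Then $u$ is immortal. Moreover $R_u\subseteq C$,
because $R_u$ is connected in $\Tr$ and avoids $K$.

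For $n\ge\ell$, let $K_n$ consist of the positions of all particles of generations
$0,\ldots,n$, together with the sets $R_v\cap R_{v'}$ for distinct $v,v'$ of generation $n$.
It is finite by (b). The sets $R_v\setminus K_n$ with $|v|=n$ partition the vertices of
$\Tr\setminus K_n$. No edge of $\Tr\setminus K_n$ joins two different parts, since each such
edge joins the positions of a parent and child in generations later than $n$, and these have
the same ancestor in generation $n$. Hence each component of $C\setminus K_n$ lies within a
single part. There are finitely many of these components, as $C$ is connected and locally
finite. It follows that for each immortal $v\succeq u$ of generation $n$, the infinite set
$R_v\setminus K_n\subseteq C$ contains an infinite component of $C\setminus K_n$. Different
$v$ give different components, so by (c) the number of infinite components of $C\setminus K_n$
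tends to infinity.
\end{proof}

\section{Further results}

We record two by-products of the proof.

\medskip
\noindent\textbf{A tail bound.}
Using a moment of order close to $1$ in place of the square root gives an estimate that does
not depend on the graph.

\begin{theorem}
In the setting of Theorem~\ref{thm:main}, suppose that $x=y$ and that
$m_1=\overline{\mu_1}>1$. Then
\[
\P(N\ge k)\le\frac{3m_1}{\sqrt{m_1-1}}\cdot\frac{\log k}{\sqrt k}
\qquad\text{for every }k\ge3.
\]
\end{theorem}

\begin{proof}
Let $0<\alpha<1$. Integrating the tail bound of Lemma~\ref{lem:max} against
$\alpha t^{\alpha-1}\,dt$ gives $\E M^\alpha\le(\lambda h(x))^\alpha/(1-\alpha)$. With
$\alpha$-th powers in place of square roots, \eqref{eq:upper} and \eqref{eq:lower} therefore
yield $\P(\sA)\le\lambda^\alpha/(1-\alpha)$. Take $\eps=1/k$ and $\alpha=1-1/\log k$, and
write $c=m_1/\sqrt{m_1-1}\ge1$, so that $\lambda=c/\sqrt k$. By the equality in
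\eqref{eq:ghost},
\[
(1-e^{-1})\,\P(N\ge k)\le\P(\sA)\le c\,k^{-\alpha/2}\log k
=c\sqrt e\,\frac{\log k}{\sqrt k}.
\]
The claim follows since $\sqrt e/(1-e^{-1})<3$.
\end{proof}

\noindent\textbf{Other step distributions.}
Let the two walks move according to irreducible transition matrices $P_1$ and $P_2$ that are
invariant under a common transitive group of permutations of $V$. Theorem~\ref{thm:main}
remains true provided that $\overline{\mu_i}\,\|P_i\|_{2\to2}\le1$ for $i=1,2$, where
$\|\cdot\|_{2\to2}$ is the operator norm on $\ell^2(V)$. Indeed, if $g$ is defined using $P_1$
then the only step that changes is \eqref{eq:mean}, where the inner sum is at most
$\|P_1\|_{2\to2}^{j}\|P_2\|_{2\to2}^{k}$ by Cauchy--Schwarz. The matrices need not be
symmetric. When they are not, the operator norm cannot in general be replaced by the spectral
radius, as is shown by the biased walk of \cite{CR} on the product of a regular tree with
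$\mathbb Z$.

\end{document}
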